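\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newcommand{\N}{{\mathbb N}}
\newcommand{\C}{{\mathbb C}}
\DeclareMathOperator{\mdus}{mdus}

\begin{document}
\title{An elementary proof of Chu duality for a class of $FC$ groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hern\'andez and Wu proved that a discrete, maximally almost periodic,
torsion $FC$ group $G$ satisfies Chu duality if $G'$ has finite exponent
and the quotients of $G$ by normal subgroups co-finite in $G'$ are
separated by unitary representations of bounded dimension. We give a
short proof based on linear algebra and one compactness argument. It
avoids the Bohr compactification, projective limits and open mapping
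theorems. It also shows that $G$ need not be torsion, and that only the
elements of $G'$ need have finite conjugacy classes.
\end{abstract}
\maketitle

\section{Introduction}

A locally compact Abelian group can be rebuilt from its characters, and
a compact group from its finite dimensional unitary representations.
Chu \cite{chu} placed both facts in one framework. He attached to a
locally compact group $G$ a topological group $G^{xx}$, made from the
finite dimensional unitary representations of $G$, and asked when the
natural map $G\to G^{xx}$ is a topological isomorphism. For discrete
groups this is a strong requirement: Thom \cite{thom} showed that a
finitely generated group meets it exactly when it is virtually Abelian.
There are further examples among the infinitely generated groups, such
as the direct sum of countably many copies of $S_3$ (Heyer
\cite{heyer}). Hern\'andez and Wu \cite[Theorem 3.1]{hw} found a general
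sufficient condition, which applies to torsion $FC$ groups.

Their proof has several stages. An exact sequence of quasi-duals reduces
the problem to the commutator subgroup $G'$. The representations of $FC$
groups are analyzed by means of compact Lie groups, and the closure of
$G'$ in the Bohr compactification is identified with a projective limit.
A convergence argument then shows that $G\to G^{xx}$ is onto. The
topology of $G^{xx}$ is treated separately, through countable quotients,
an open mapping theorem and a result of Luk\'acs on dense subgroups.
Ferrer and Hern\'andez \cite[Theorem 4.1]{fh} have since given a short
argument for direct sums of copies of one finite simple non-Abelian
group, starting from the description of the Bohr compactification of
such a sum. We know of no other proof of the general theorem.

Here we derive the theorem from three short lemmas. The last of them
gives both the surjectivity of $G\to G^{xx}$ and the discreteness of
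$G^{xx}$. Two ideas are kept from \cite{hw}. One is to dispose of $G/G'$
by Pontryagin duality. The other, from \cite[Proposition 3.11]{hw}, is
to combine representations that kill a large finite normal subgroup with
a neighborhood of the identity in $U(N)$ containing no non-trivial
element of order at most $N$. Lemma \ref{invariants} is an elementary
instance of the principle, familiar from the work of Tannaka and
Chevalley, that a compact linear group is determined by its invariant
tensors. No result of \cite{hw} or \cite{fh} is used in the proof.

\section{Basic Definitions and Facts}

Throughout, $G$ is a discrete group, and representations are unitary and
finite dimensional. We write $I$ for an identity matrix, $1$ for the
trivial character and $\|\cdot\|$ for the operator norm. The set $G^x_n$
of homomorphisms $G\to U(n)$ carries the topology of pointwise
convergence. It is closed in $U(n)^G$, hence compact. The {\em Chu dual}
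$G^x$ is the topological sum of the spaces $G^x_n$.

A {\em quasi-representation} assigns to each $D\in G^x_n$ a matrix
$p(D)\in U(n)$, continuously in $D$ for every $n$, in such a way that
\begin{gather*}
p(D\oplus E)=p(D)\oplus p(E),\qquad p(D\otimes E)=p(D)\otimes p(E),\\
p(UDU^{-1})=Up(D)U^{-1}\quad (U \text{ unitary}).
\end{gather*}
The second rule gives $p(1)=1$. By the third, $p(D)$ makes sense for a
representation on any finite dimensional Hilbert space. With pointwise
multiplication and the compact-open topology, the quasi-representations
form a topological group $G^{xx}$, the {\em Chu quasi-dual}. The formula
$\epsilon(g)(D)=D(g)$ defines a homomorphism $\epsilon:G\to G^{xx}$. The
group $G$ is {\em maximally almost periodic} (MAP) if $\epsilon$ is
injective. It is {\em Chu reflexive} if $\epsilon$ is a topological
isomorphism, that is, if $\epsilon$ is bijective and $G^{xx}$ is
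discrete.

An {\em $FC$ group} is a group whose conjugacy classes are finite. We
write $\exp(G)$ for the exponent of $G$. The inequality $\mdus(G)\le N$
means that the representations of dimension at most $N$ separate the
points of $G$. After adding trivial summands, this says that $G^x_N$
separates them. A subgroup $H$ is {\em co-finite in $G'$} if
$H\subset G'$ and $[G':H]<\infty$. (If one asks only that
$[G':H\cap G']<\infty$, hypothesis (iii) below becomes stronger, so that
reading is covered too.)

We shall quote two classical results.

\smallskip
\noindent{\em Pontryagin duality} \cite[1.7.2]{rudin}. A discrete
Abelian group $A$ is MAP, and each continuous homomorphism from its
compact character group to $U(1)$ is the evaluation at an element of
$A$.

\smallskip
\noindent{\em Dietzmann's lemma} \cite[14.5.7]{robinson}. In any group,
a finite set of elements of finite order that is closed under
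conjugation generates a finite normal subgroup.

\section{$FC$ Groups}

The theorem of Hern\'andez and Wu is the case of the following statement
in which $G$ is a torsion $FC$ group. The MAP property is a standing
assumption in \cite{hw}, and Example \ref{map} shows that it is needed.

\begin{theorem}\label{main}
Let $G$ be a discrete MAP group and let $N\in\N$. Suppose that
\begin{enumerate}
\item[(i)] every element of $G'$ has finitely many conjugates in $G$;
\item[(ii)] $\exp(G')\le N$;
\item[(iii)] $\mdus(G/H)\le N$ for every normal subgroup $H$ of $G$ that
is co-finite in $G'$.
\end{enumerate}
Then $G$ is Chu reflexive.
\end{theorem}

The same proof gives the companion result \cite[Corollary 3.2]{hw}.

\begin{corollary}\label{sums}
Let $G=\sum_{i\in\Lambda}F_i$ be a discrete direct sum. Suppose that
each $F_i'$ is finite and that, for some $N\in\N$, we have
$\exp(F_i')\le N$ and $\mdus(F_i)\le N$ for all $i$. Then $G$ is Chu
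reflexive.
\end{corollary}

In the three lemmas below, $G$ and $N$ are as in Theorem \ref{main}. Put
\[
K=\{p\in G^{xx}: p(\chi)=1 \text{ for all } \chi\in G^x_1\}.
\]

\begin{lemma}\label{gap}
Let $D\in G^x_n$. Then $\|A-I\|\ge 1/N$ for every $A\in D(G')$ other
than $I$, and $D(G')$ is finite.
\end{lemma}

\begin{proof}
By (ii), such an $A$ has an eigenvalue $\zeta$ that is a root of unity
of order $k$, with $2\le k\le N$. Thus
$\|A-I\|\ge|\zeta-1|\ge 2\sin(\pi/k)\ge 1/N$. It follows that distinct
elements of the group $D(G')$ are at distance at least $1/N$ from each
other. Since $U(n)$ is compact, there are finitely many of them.
\end{proof}

\begin{lemma}\label{invariants}
If $p\in K$, then $p(D)\in D(G')$ for every representation $D$.
\end{lemma}

\begin{proof}
In any representation $E$, the vectors fixed by $G'$ form a
$G$-invariant subspace. The group $G$ acts on it by commuting unitary
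operators, so it is an orthogonal sum of characters. Hence $p(E)$ fixes
every vector that $G'$ fixes.

Put $P=p(D)$ and $D(G')=\{A_1,\dots,A_m\}$. Replacing $D$ by
$1\oplus D$, we may assume that $P$ and all the $A_i$ have upper left
entry $1$. Let $n$ be the dimension of $D$, and let $L(g)$ be left
multiplication by $D(g)$ on the Hilbert space $M_n(\C)$. Column by
column, $L$ is a sum of $n$ copies of $D$, so $p(L)$ is left
multiplication by $P$. In $L^{\otimes m}$ the vector
\[
\sum_{\sigma\in S_m}A_{\sigma(1)}\otimes\dots\otimes A_{\sigma(m)}
\]
is fixed by $G'$, because $G'$ permutes the $A_i$. It is therefore fixed
by $p(L)^{\otimes m}$. Applying $\lambda^{\otimes m}$, where $\lambda$
is any linear functional on $M_n(\C)$, and dividing by $m!$, we get
\begin{equation}\label{product}
\prod_{i=1}^m\lambda(PA_i)=\prod_{i=1}^m\lambda(A_i).
\end{equation}

Suppose that $P\notin D(G')$. The upper left entries show that no $A_i$
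is a scalar multiple of $P$. A complex vector space is not a finite
union of proper subspaces, so among the functionals with $\lambda(P)=0$
there is one with $\lambda(A_i)\ne0$ for all $i$. As one of the $A_i$ is
$I$, the left side of \eqref{product} vanishes. The right side does not,
which is a contradiction.
\end{proof}

\begin{lemma}\label{key}
Let $p\in K$ and let $M\subset G'$ be a finite normal subgroup of $G$.
If $p(D)=I$ for every $D\in G^x_N$ that is trivial on $M$, then
$p\in\epsilon(M)$.
\end{lemma}

\begin{proof}
Otherwise, choose for each $x\in M$ a representation $E_x$ with
$p(E_x)\ne E_x(x)$, and let $E$ be their direct sum. Then
$p(E)\notin E(M)$. The subgroup $H=M(G'\cap\ker E)$ is normal in $G$,
and it is co-finite in $G'$ by Lemma \ref{gap}. Using (iii), we have
\begin{equation}\label{H}
M\subset H,\qquad E(H)=E(M),\qquad \mdus(G/H)\le N.
\end{equation}
Since $G'/H$ is finite, there are $D_1,\dots,D_k\in G^x_N$, trivial on
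$H$, that separate the points of $G'/H$. They are trivial on $M$, so
$p(D_j)=I$. Lemma \ref{invariants}, applied to
$E\oplus D_1\oplus\dots\oplus D_k$, gives a single $g\in G'$ with
\[
E(g)=p(E),\qquad D_j(g)=p(D_j)=I\quad(1\le j\le k).
\]
Thus $g\in H$ and $p(E)\in E(H)=E(M)$, a contradiction.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]
The map $\epsilon$ is injective because $G$ is MAP. By Lemmas \ref{gap}
and \ref{invariants}, for $p\in K$ and $D\in G^x_N$,
\begin{equation}\label{dichotomy}
p(D)\ne I\iff \|p(D)-I\|\ge 1/N.
\end{equation}

{\em The map $\epsilon$ is onto.} Let $q\in G^{xx}$. Its restriction to
$G^x_1$, the character group of $G/G'$, is a continuous homomorphism. By
Pontryagin duality, there is $g\in G$ such that $p=\epsilon(g)^{-1}q$
lies in $K$. The set
\[
Z=\{D\in G^x_N: p(D)\ne I\}
\]
is closed by \eqref{dichotomy}, hence compact. Since $p(D)\in D(G')$,
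the open sets $\{D: D(x)\ne I\}$, $x\in G'$, cover $Z$. So finitely many
of them do. By (i), (ii) and Dietzmann's lemma, the corresponding
elements $x$ lie in a finite normal subgroup $M\subset G'$ of $G$. No
member of $Z$ is trivial on $M$. Lemma \ref{key} gives
$p\in\epsilon(M)$, and so $q\in\epsilon(G)$.

{\em The group $G^{xx}$ is discrete.} As $G^x_1\cup G^x_N$ is compact,
the $p\in G^{xx}$ that satisfy $\|p(D)-I\|<1/N$ on this set form a
neighborhood of the identity. For such a $p$, the subgroup $p(G^x_1)$ of
$U(1)$ lies in $\{z:|z-1|<1\}$ and is therefore trivial. Thus $p\in K$,
and \eqref{dichotomy} shows that $p(D)=I$ for all $D\in G^x_N$. By Lemma
\ref{key} with $M=\{1\}$, the element $p$ is the identity.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{sums}]
The group $G$ is MAP and satisfies (i). It satisfies (ii) once $N$ is
replaced by $N!$. Condition (iii) was used above only to find, for given
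$M$ and $E$, a normal subgroup $H$ of $G$ that is co-finite in $G'$ and
satisfies \eqref{H}. In both applications of Lemma \ref{key} we may take
$M=\sum_{i\in J}F_i'$ with $J$ finite, possibly empty. It is enough to
find $H$ for these $M$.

Choose a finite set $S\subset\Lambda$ such that $E(\sum_{i\in S}F_i)$
has the same linear span as $E(G)$. For $i\notin S$, the group $E(F_i)$
commutes with this span and is contained in it, so $E(F_i')=\{I\}$
(compare \cite[Lemma 3.8]{hw}). Let $H$ be the sum of the $F_i'$ with
$i\notin S\setminus J$. It is normal in $G$ and co-finite in $G'$, it
contains $M$, and $E(H)=E(M)$. Finally, $G/H$ is the direct sum of an
Abelian group and the $F_i$ with $i\in S\setminus J$. Hence
$\mdus(G/H)\le N$.
\end{proof}

\section{Some General Remarks}

The MAP hypothesis was used only for the injectivity of $\epsilon$. It
does not follow from the other hypotheses, even for torsion $FC$ groups.

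\begin{example}\label{map}
Let $G$ be the central product of infinitely many copies of $SL(2,5)$,
with their centers identified. Then $G$ is a torsion $FC$ group that
satisfies {\rm (i)--(iii)} with $N=60$, but it is not MAP.
\end{example}

\begin{proof}
The group $G$ is a perfect $FC$ group of exponent $60$. By the linear
span argument above, each representation of $G$ is trivial on all but
finitely many of the factors. It therefore kills their common central
involution $z$, and $G$ is not MAP. In particular, every finite quotient
of $G$ is a quotient of $G/\langle z\rangle$, which is a direct sum of
copies of $A_5$. Such a quotient is a finite power of $A_5$, and its
$3$-dimensional representations separate its points.
\end{proof}

We close with a comment on the other principal statement of \cite{hw},
Theorem 4.4, which is independent of the result proved here. Let
$\widehat G_n$ be the space of classes of irreducible $n$-dimensional
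representations, and let $\mathcal R$ be the relation of equivalence
after restriction to $G'$. The statement is that $G^{xx}$ is isomorphic
to the Takahashi quasi-dual $G_T$ if and only if every
$\widehat G_n/\mathcal R$ is discrete. As printed, the condition is not
sufficient. For $G=\sum_{\N}A_5$, Ferrer and Hern\'andez
\cite[Theorem 4.1]{fh} show that every $\widehat G_n$ is discrete, and
they use this to correct \cite[Proposition 2.2]{hw}. Since $G=G'$, we
have $\widehat G_n/\mathcal R=\widehat G_n$. However, $G_T$ is compact
\cite[Example 4.3]{hw}, whereas $G^{xx}$ is infinite and discrete by
Corollary \ref{sums}.

\end{document}
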